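\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE Phase Transitions on Ising Ferromagnets with Decaying Fields: All Interactions and All Subcritical Temperatures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
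\end{center}

\begin{abstract}
Affonso, Bissacot, Corsini and Welsch showed that, at low temperature, the phase transition of the Ising chain with couplings $r^{-\alpha}$, $1<\alpha\le 2$, survives any field whose mass on each finite set is at most a fixed fraction of the coupling across its boundary. We prove such stability at every temperature below the critical one, and for every summable ferromagnetic pair interaction on a countable set. The permitted fraction is explicit, and it tends to the optimal value $1$ at zero temperature. In particular, every nonamenable transitive graph has a phase transition in a small constant field at each subcritical temperature. For every chain, we also determine which symmetric decreasing fields preserve the transition at small amplitude.
\end{abstract}

\section{Introduction}

In this paper we ask how large an external field a ferromagnet can bear without losing its phase transition. We consider Ising models on a countably infinite set $V$, with formal Hamiltonian
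\[
H_{J,h}(\sigma)=-\sum_{\{x,y\}\subset V}J_{xy}\sigma_x\sigma_y-\sum_{x\in V}h_x\sigma_x ,
\]
and assume only that $J_{xy}=J_{yx}\ge0$, $J_{xx}=0$ and $\sum_yJ_{xy}<\infty$ for each $x$. Write $\langle\cdot\rangle^\pm_{\beta,h}$ for the plus and minus states, and set
\[
F(A)=\sum_{x\in A,\;y\notin A}J_{xy},\qquad m(\beta)=\inf_{x\in V}\langle\sigma_x\rangle^+_{\beta,0},\qquad \beta_c=\inf\{\beta:m(\beta)>0\}.
\]
For a translation-invariant interaction, $m$ is the spontaneous magnetization and $\beta_c$ is the usual critical point.

For the chain with $J_{xy}=|x-y|^{-\alpha}$, finiteness of $\beta_c$ is due to Dyson \cite{Dyson} when $1<\alpha<2$ and to Fr\"ohlich and Spencer \cite{FS} when $\alpha=2$. Decaying fields were studied for nearest-neighbor interactions in \cite{BC,BCCP}, for these chains in \cite{BEEKR}, and for long-range models in higher dimensions in \cite{ABEH}. In 2024, Affonso, Bissacot, Corsini and Welsch \cite{ABCW} treated the whole range $1<\alpha\le2$ by contours. They showed that the chain has a phase transition for all large $\beta$ if the field, once erased on a finite set, satisfies
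\begin{equation}\label{eq:iso}
\sum_{x\in A}|h_x|\le\eta\,F(A)\qquad\text{for every finite }A\subset V,
\end{equation}
with some $\eta<1$. This covers $h_x=h_*|x|^{-\delta}$ when $\delta>\alpha-1$, and when $\delta=\alpha-1$ and $h_*$ is small.

The zero-field theory has since advanced. Bissacot and Corsini \cite{BCo} obtained a low-temperature cluster expansion for these chains. Hartarsky, Severo and Teixeira \cite{HST} found an isoperimetric condition on a general weighted graph that implies percolation, and hence Ising order. Wang, Li, Chen and Yao \cite{WLCY} characterized the translation-invariant chains with $\beta_c<\infty$. None of these results says whether the ordered phase survives a field.

We remove from the theorem of \cite{ABCW} both the restriction on the temperature and the restriction on the interaction. Our main result, Theorem \ref{thm:main}, states that \emph{for every $J$, condition \eqref{eq:iso} implies a phase transition at inverse temperature $\beta$ as soon as $\eta<\eta(\beta)$}, where
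\begin{equation}\label{eq:eta}
\eta(\beta)=\sup_{0<\beta_0<\beta}\Big(1-\frac{\beta_0}{\beta}\Big)^2\,\frac1{\beta_0}\int_0^{\beta_0}m(t)^2\,dt .
\end{equation}
This number is positive for every $\beta>\beta_c$. If $\beta_c<\infty$, it tends to $1$ as $\beta\to\infty$, so the statement of \cite{ABCW} is recovered with its constant. For $\alpha=2$ and $\delta=1$, the result reaches the intermediate phase of Imbrie and Newman \cite{IN}, which was left untreated in \cite{BEEKR}.

Two complements show that the hypothesis is of the right form. For $h\ge0$, condition \eqref{eq:iso} with some finite $\eta$ is necessary for the two phases to remain uniformly distinct (Corollary \ref{cor:iff}). For chains, a symmetric decreasing field that is too large on long intervals gives a unique Gibbs measure (Theorem \ref{thm:chain}). The second statement answers the uniqueness question raised at the end of \cite{ABCW} for slowly decaying fields on the line.

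\subsection{Some observations on contours and correlation inequalities}

A Peierls argument needs the energy of a contour to exceed its entropy, and the available entropy bounds allow this only for large $\beta$. At zero field, correlation inequalities often carry a result to all $\beta>\beta_c$. Here, however, the field opposes the boundary condition in one of the two phases. The Griffiths and GHS inequalities then fail, and they give no monotonicity in $\beta$.

We supply a substitute. Let $F_{\beta_0}(A)$ be the free energy of reversing $A$ in the zero-field plus state at $\beta_0<\beta$, defined in \eqref{eq:Fbeta}. Theorem \ref{thm:infinite} states that
\begin{equation}\label{eq:intro}
\sum_{x\in A}|h_x|\le\Big(1-\frac{\beta_0}\beta\Big)^2F_{\beta_0}(A)\ \text{ for all finite }A
\quad\Longrightarrow\quad
\langle\sigma_y\rangle^+_{\beta,h}\ge\langle\sigma_y\rangle^+_{\beta_0,0}\ \text{ for all }y .
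\end{equation}
Thus such a field does less harm than heating the system from $\beta$ to $\beta_0$.

\subsection{Comparison with the nonamenable case}

On a nonamenable graph, a small constant field satisfies \eqref{eq:iso}. Jonasson and Steif \cite{JS} proved that such a graph, if it has bounded degree, has a phase transition in a nonzero field at low temperature. On regular trees, an explicit recursion shows that every $\beta>\beta_c$ will do \cite[Chapter 12]{Georgii}. Our proof uses no geometry, so it treats this problem and that of decaying fields together. Corollary \ref{cor:nonamenable} extends the conclusion for trees to all nonamenable transitive graphs.

\subsection{Outline of the proof: an induction on the volume}

We prove \eqref{eq:intro} in finite volume, by induction on the number of sites, within a class of \emph{admissible} systems. In the random-cluster representation, a fraction $\theta=\beta_0/\beta$ of each coupling is used to grow clusters, and the rest is held in reserve. Call a site \emph{anchored} if it is joined to the plus boundary without using the reserve. The induction step consists of two inequalities:
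\[
\frac{\PP(\sigma_y=-1)}{\PP(\sigma_y=+1)}\ \le\ \PP(y\text{ is not anchored}\mid\sigma_y=+1)\ \le\ \frac{\PP_0(\sigma_y=-1)}{\PP_0(\sigma_y=+1)},
\]
where $\PP_0$ is the zero-field model at $\beta_0$.

For the second inequality we explore the cluster of $y$. The reserve keeps the unexplored part admissible, so by induction this cluster grows at least as fast as under $\PP_0$.

The first inequality comes from an exact identity. It weighs each cluster $C$ by the reserve coupling between $C$ and the anchored sites, and this gain must pay for the field. To bound the gain we apply the induction hypothesis to the complement of $C$. That system need not be admissible, since $C$ may cut regions off from the boundary. By submodularity, we can make it admissible by discarding an amount of field that the gain also covers.

The identity adapts to the Ising model a sprinkling argument for Bernoulli percolation, used by Hutchcroft \cite{Hutchcroft} and by Diskin, Easo, Radhakrishnan, Sudakov and Tassion \cite[Section 2]{DERST}. The lower bound on $F_{\beta_0}$ that leads to \eqref{eq:eta} is the argument of Lebowitz and Pfister \cite{LP}.

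Section \ref{sec:prelim} collects the classical tools. Section \ref{sec:admissible} contains the induction. Section \ref{sec:stability} derives the stability theorem and its consequences.

\section{Preliminaries}\label{sec:prelim}

We write $A\Subset V$ for a finite subset and $f(A)=\sum_{x\in A}f_x$. For ferromagnetic couplings $K$, the field exerted by plus spins on a set $C$ is
\[
K_C(z)=\sum_{x\in C}K_{xz}.
\]
Fields and couplings are tacitly restricted to the volume in use. For a finite set $\Lambda$ and $f\in\mathbb R^\Lambda$, let
\begin{equation}\label{eq:gibbs}
\mu^K_{\Lambda,f}(\sigma)=\frac1{Z^K_\Lambda(f)}\exp\Big(-2\sum_{\{x,y\}\subset\Lambda}K_{xy}\one_{\sigma_x\ne\sigma_y}+\sum_{x\in\Lambda}f_x\sigma_x\Big),
\end{equation}
with expectation $\langle\cdot\rangle^K_{\Lambda,f}$. We omit indices that are clear from the context. The plus and minus states $\mu^\pm_{\beta,h}$ are the limits of $\mu^{\beta J}_{\Lambda,\,\beta h\pm\beta J_{V\setminus\Lambda}}$ as $\Lambda\uparrow V$. Put
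\[
v_x(h)=\tfrac12\big(\langle\sigma_x\rangle^+_{\beta,h}-\langle\sigma_x\rangle^-_{\beta,h}\big).
\]
There is a \emph{phase transition}, meaning more than one Gibbs measure, exactly when $v_x(h)>0$ for some $x$. Changing $h$ at finitely many sites does not affect this property. We use the FKG and Griffiths inequalities freely. See \cite{FV,Georgii} for these facts.

\subsection{Duplicated spins}

Let $b,u\ge0$ be fields on $\Lambda$. Take independent configurations $\sigma\sim\mu_{\Lambda,b+u}$ and $\sigma'\sim\mu_{\Lambda,b-u}$, and put $s=(\sigma+\sigma')/2$ and $d=(\sigma-\sigma')/2$. The following inequalities go back to Lebowitz \cite{Leb74,Leb77}. We recall the proof because the two copies have different fields.

\begin{lemma}\label{lem:leb}
For all $x,y\in\Lambda$, we have $0\le\langle s_xd_y\rangle\le\langle s_x\rangle\langle d_y\rangle$. Moreover $\langle s_x\rangle\ge0$ and $\langle d_y\rangle\ge0$.
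\end{lemma}

\begin{proof}
The weight of $(\sigma,\sigma')$ is proportional to
\[
\exp\Big(2\sum_{\{x,y\}}K_{xy}(s_xs_y+d_xd_y)+2\sum_x(b_xs_x+u_xd_x)\Big).
\]
Let $S=\{x:\sigma_x=\sigma'_x\}$. Given $S$, the spins $s$ on $S$ and $d$ on $\Lambda\setminus S$ form independent ferromagnets with nonnegative fields. By the Griffiths inequalities, $\langle s_x\mid S\rangle$ is nonnegative and increasing in $S$, while $\langle d_y\mid S\rangle$ is nonnegative and decreasing in $S$. This proves the lower bounds.

The law of $S$ is proportional to $\exp(\psi_b(\one_S)+\psi_u(\one_{\Lambda\setminus S}))$, where
\[
\psi_b(t)=\log\sum_{\omega\in\{\pm1\}^\Lambda}\exp\Big(2\sum_{\{x,y\}}K_{xy}t_xt_y\omega_x\omega_y+2\sum_xb_xt_x\omega_x\Big),\qquad t\in[0,1]^\Lambda .
\]
The mixed second derivatives of $\psi_b$ and $\psi_u$ are nonnegative, again by Griffiths. So this law satisfies the FKG lattice condition, which gives the upper bound.
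\end{proof}

For $b,u\ge0$, define
\[
\Gamma_\Lambda(b,u)=\log\frac{Z_\Lambda(b+u)}{Z_\Lambda(b-u)} .
\]
Spin-flip symmetry gives $\Gamma_\Lambda(b,u)=\Gamma_\Lambda(u,b)$, and clearly $\Gamma_\Lambda(b,0)=0$.

\begin{lemma}\label{lem:Gamma}
The function $\Gamma_\Lambda(b,u)$ is nondecreasing in $b$, in $u$ and in the couplings. Its derivative
\begin{equation}\label{eq:dGamma}
\partial_{u_x}\Gamma_\Lambda(b,u)=\langle\sigma_x\rangle_{\Lambda,u+b}-\langle\sigma_x\rangle_{\Lambda,u-b}
\end{equation}
is nonincreasing in every coordinate of $u$. Hence, as a function of either $u$ or $b$, it is submodular, subadditive, and concave along nonnegative directions.
\end{lemma}

\begin{proof}
We have $\partial_{u_x}\Gamma=2\langle s_x\rangle$, $\partial_{K_{xy}}\Gamma=2\langle s_xd_y+d_xs_y\rangle$ and $\partial_{u_y}\partial_{u_x}\Gamma=4(\langle s_xd_y\rangle-\langle s_x\rangle\langle d_y\rangle)$. Apply Lemma \ref{lem:leb} and the symmetry in $(b,u)$.
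\end{proof}

For couplings $\beta J$ and fields $b=\beta J_{V\setminus\Lambda}$, $u=\beta h$, the derivative \eqref{eq:dGamma} converges to $2v_x(h)$ as $\Lambda\uparrow V$. In particular, $v_x(h)$ is nonincreasing in $h\ge0$.

\subsection{The free energy of a droplet}

For $b\ge0$ and $A\subset\Lambda$, let
\begin{equation}\label{eq:G}
G^K_{\Lambda,b}(A)=\log\frac{\mu^K_{\Lambda,b}(\sigma\equiv+1\text{ on }A)}{\mu^K_{\Lambda,b}(\sigma\equiv-1\text{ on }A)}
=\lim_{t\to\infty}\Gamma_\Lambda(b,t\one_A)=2b(A)+\Gamma_{\Lambda\setminus A}(b,K_A).
\end{equation}

\begin{lemma}\label{lem:G}
Let $A$ and $C$ be disjoint subsets of $\Lambda$.
\begin{enumerate}[(a)]
\item The set function $G_{\Lambda,b}$ is nondecreasing and submodular, and it vanishes on $\emptyset$.
\item It is nondecreasing in $b$, and $G_{\Lambda,tb}\ge t\,G_{\Lambda,b}$ for $0\le t\le1$.
\item $G_{\Lambda,b}(A)\le G_{\Lambda\setminus C,\,b+K_C}(A)$.
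\item $G_{\Lambda,b}(A\cup C)\le G_{\Lambda,b}(C)+G_{\Lambda\setminus C,b}(A)$.
\item $G_{\Lambda,b}(C)\le2b(C)+2\sum_{z\in\Lambda\setminus C}K_C(z)\langle\sigma_z\rangle_{\Lambda\setminus C,b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (a) and (b) follow from Lemma \ref{lem:Gamma} and the limit in \eqref{eq:G}. For (c), increase $b$ to infinity on $C$. For (d), use subadditivity in
\[
G_{\Lambda,b}(A\cup C)=2b(C)+\lim_{t\to\infty}\Gamma_{\Lambda\setminus C}(b,K_C+t\one_A).
\]
For (e), bound the concave function $t\mapsto\Gamma_{\Lambda\setminus C}(b,tK_C)$ by its tangent at $t=0$.
\end{proof}

The \emph{droplet free energy} of $A\Subset V$ is
\begin{equation}\label{eq:Fbeta}
F_\beta(A)=\frac1{2\beta}\log\frac{\mu^+_{\beta,0}(\sigma\equiv+1\text{ on }A)}{\mu^+_{\beta,0}(\sigma\equiv-1\text{ on }A)}
=\frac1{2\beta}\inf_{A\subset\Lambda\Subset V}G^{\beta J}_{\Lambda,\,\beta J_{V\setminus\Lambda}}(A).
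\end{equation}
The two expressions agree because the finite-volume quantity decreases with $\Lambda$, by Lemma \ref{lem:G}(c).

\begin{lemma}\label{lem:LP}
For every $A\Subset V$ and $\beta>0$,
\[
\Big(\frac1\beta\int_0^\beta m(t)^2\,dt\Big)\inf_{A\subset B\Subset V}F(B)\ \le\ F_\beta(A)\ \le\ F(A).
\]
\end{lemma}

\begin{proof}
The upper bound follows from Lemma \ref{lem:G}(e). For the lower bound we follow \cite{LP}. Fix $\Lambda\supset A$ and let $g(t)=G^{tJ}_{\Lambda,\,tJ_{V\setminus\Lambda}}(A)$, so that $g(0)=0$. Consider duplicated spins on $\Lambda\setminus A$ with couplings $tJ$ and fields $b=tJ_{V\setminus\Lambda}$, $u=tJ_A$. Extend them by $\sigma=\sigma'=1$ off $\Lambda$ and by $\sigma=-\sigma'=1$ on $A$. Lemma \ref{lem:leb} gives $\langle s_xd_y\rangle\ge0$ for all $x,y\in V$. Therefore
\begin{align*}
g'(t)=2\sum_{\{x,y\}}J_{xy}\langle s_xd_y+d_xs_y\rangle
&\ge2\sum_{\{x,y\}}J_{xy}\big|\langle s_xd_y-d_xs_y\rangle\big|\\
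&=\sum_{\{x,y\}}J_{xy}\big|\langle\sigma'_x\rangle\langle\sigma_y\rangle-\langle\sigma_x\rangle\langle\sigma'_y\rangle\big| .
\end{align*}
In particular $g'\ge0$. Suppose that $m(t)>0$. Then $\langle\sigma_x\rangle\ge m(t)$ for all $x$, and $w_x=\langle\sigma'_x\rangle/\langle\sigma_x\rangle$ equals $-1$ on $A$ and $1$ off $\Lambda$. Hence
\[
g'(t)\ge m(t)^2\sum_{\{x,y\}}J_{xy}|w_x-w_y|\ge m(t)^2\int_{-1}^1F(\{w\le r\})\,dr\ge2m(t)^2\inf_{A\subset B\Subset V}F(B).
\]
Integrating over $t$ completes the proof.
\end{proof}

We also need a standard fact about polymatroids \cite{Edmonds}.

\begin{lemma}\label{lem:poly}
Let $\varphi\ge0$ be a submodular function on the subsets of a finite set $\Lambda$, with $\varphi(\emptyset)=0$. Let $h\ge0$ satisfy $h(A)\le\varphi(A)+t$ for all $A\subset\Lambda$. Then there is a field $0\le h'\le h$ with $(h-h')(\Lambda)\le t$ and $h'(A)\le\varphi(A)$ for all $A\subset\Lambda$.
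\end{lemma}

\begin{proof}
Among the fields $0\le h'\le h$ with $h'(A)\le\varphi(A)$ for all $A$, choose one of largest total mass. By submodularity, the sets on which equality holds are closed under union. Let $T$ be the largest such set. Maximality forces $h'=h$ off $T$, so $(h-h')(\Lambda)=h(T)-\varphi(T)\le t$.
\end{proof}

\section{Admissible systems and their clusters}\label{sec:admissible}

Throughout this section, fix ferromagnetic couplings $K$ and $0<\theta<1$, and put $\eps=1-\theta$. We compare $\mu^K_{\Lambda,b-h}$, in which the field $h$ opposes the field $b$, with the \emph{reference measure} $\mu^{\theta K}_{\Lambda,\theta b}$.

\begin{definition}
Let $\Lambda$ be finite and let $b,h\ge0$. The system $(\Lambda,b,h)$ is \emph{admissible} if
\[
h(A)\le\Phi_{\Lambda,b}(A):=\frac{\eps^2}{2\theta}\,G^{\theta K}_{\Lambda,\,\theta b/\eps}(A)\qquad\text{for all }A\subset\Lambda .
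\]
\end{definition}

The field $b$ is divided by $\eps$ so that a set of plus spins preserves admissibility even when only a fraction $\eps$ of its couplings remains. This is the first part of the next lemma.

\begin{lemma}\label{lem:closure}
Let $(\Lambda,b,h)$ be admissible and let $C\subset\Lambda$.
\begin{enumerate}[(a)]
\item If $b'\ge b+\eps K_C$ on $\Lambda\setminus C$, then $(\Lambda\setminus C,b',h)$ is admissible.
\item There is a field $0\le h'\le h$ on $\Lambda\setminus C$ such that $(\Lambda\setminus C,b,h')$ is admissible and
\[
h(C)+(h-h')(\Lambda\setminus C)\le\eps\,b(C)+\eps\sum_{z\in\Lambda\setminus C}K_C(z)\,\langle\sigma_z\rangle^{\theta K}_{\Lambda\setminus C,\,\theta b}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have $\theta b'/\eps\ge\theta b/\eps+\theta K_C$. So $\Phi_{\Lambda\setminus C,b'}\ge\Phi_{\Lambda,b}$ on subsets of $\Lambda\setminus C$, by Lemma \ref{lem:G}(b) and (c).

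For (b), Lemma \ref{lem:G}(d) gives, for every $A\subset\Lambda\setminus C$,
\[
h(A)\le\Phi_{\Lambda,b}(A\cup C)-h(C)\le\Phi_{\Lambda\setminus C,b}(A)+\big(\Phi_{\Lambda,b}(C)-h(C)\big).
\]
Lemma \ref{lem:poly} provides an admissible system $(\Lambda\setminus C,b,h')$ with $h(C)+(h-h')(\Lambda\setminus C)\le\Phi_{\Lambda,b}(C)$. By Lemma \ref{lem:G}(b), $\Phi_{\Lambda,b}(C)\le\frac{\eps}{2\theta}G^{\theta K}_{\Lambda,\theta b}(C)$. Now apply Lemma \ref{lem:G}(e).
\end{proof}

Our goal is to prove the following assertion for every $n$. It is vacuous for $n=0$.
\begin{quote}
$(\mathrm H_n)$: \ If $(\Lambda,b,h)$ is admissible and $|\Lambda|\le n$, then $\langle\sigma_y\rangle^K_{\Lambda,b-h}\ge\langle\sigma_y\rangle^{\theta K}_{\Lambda,\theta b}$ for all $y\in\Lambda$.
\end{quote}

We use a two-level version of the Edwards--Sokal coupling \cite{ES}. Under $\PP_{\Lambda,b,h}$, the configuration $\sigma$ has law $\mu^K_{\Lambda,b-h}$. Independently of $\sigma$, the pairs and the sites of $\Lambda$ carry independent variables $\xi_{xz}$ and $\xi_x$, each with $\PP(\xi>t)=e^{-2t}$ for $t\ge0$.

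\begin{definition}
A pair $\{x,z\}$ is \emph{open} if $\sigma_x=\sigma_z$ and $\xi_{xz}\le K_{xz}$. It is \emph{strong} if $\sigma_x=\sigma_z$ and $\xi_{xz}\le\theta K_{xz}$. A site $x$ is \emph{marked} if $\sigma_x=+1$ and $\xi_x\le\theta b_x$. A site is \emph{anchored} if a path of strong pairs, possibly of length zero, joins it to a marked site. We write $\cP$ for the set of anchored sites and $\cC_y$ for the cluster of $y$ in the graph of open pairs.
\end{definition}

Every anchored site has spin $+1$. Let $\pi(C)$ be the probability that the pairs $\{x,z\}\subset C$ with $\xi_{xz}\le K_{xz}$ connect $C$. For any pair, the product of its Boltzmann factor in \eqref{eq:gibbs} and its conditional probability of not being open is $e^{-2K_{xz}}$, whatever the spins. So, for $y\in C\subset\Lambda$ and $f=b-h$,
\begin{equation}\label{eq:cluster}
\PP_{\Lambda,b,h}(\sigma_y=\pm1,\ \cC_y=C)=\pi(C)\,e^{\pm f(C)}\,e^{-2K_C(\Lambda\setminus C)}\,\frac{Z^K_{\Lambda\setminus C}(f)}{Z^K_\Lambda(f)} .
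\end{equation}
The same formula, with couplings $\theta K$ and field $\theta b$, holds for the reference measure and its open cluster $\cC^0_y$. Summing it over $C$ gives
\begin{equation}\label{eq:odds}
R_{\Lambda,b}(y):=\frac{\mu^{\theta K}_{\Lambda,\theta b}(\sigma_y=-1)}{\mu^{\theta K}_{\Lambda,\theta b}(\sigma_y=+1)}=\EE\big[e^{-2\theta b(\cC^0_y)}\bigm|\sigma_y=+1\big],
\end{equation}
where the expectation is taken in the reference model.

\subsection{Exploring the cluster of a plus spin}

We first describe the effect of a single test. Let $\sigma\sim\mu^K_{\Lambda,f}$ for any real field $f$, let $\xi$ be an independent variable as above, and let $\mathsf S_t=\{\sigma_z=+1,\ \xi\le t\}$. The conditional probability of $\mathsf S_t^c$ given $\sigma$ is $e^{-t(1+\sigma_z)}$. Hence, given $\mathsf S_t^c$, the law of $\sigma$ is $\mu^K_{\Lambda,f-t\one_z}$. Given $\mathsf S_t$, its law off $z$ is $\mu^K_{\Lambda\setminus\{z\},\,f+K_{\{z\}}}$. Differentiating $\log\PP(\mathsf S_t^c)$ in $t$ also gives
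\begin{equation}\label{eq:test}
\PP(\mathsf S_t^c)=\exp\Big(-2\int_0^t\mu^K_{\Lambda,f-r\one_z}(\sigma_z=+1)\,dr\Big).
\end{equation}

\begin{lemma}\label{lem:explore}
Assume $(\mathrm H_{n-1})$. If $(\Lambda,b,h)$ is admissible, $|\Lambda|\le n$ and $y\in\Lambda$, then
\[
\PP_{\Lambda,b,h}(y\notin\cP\mid\sigma_y=+1)\le R_{\Lambda,b}(y).
\]
\end{lemma}

\begin{proof}
We run two explorations, the first under $\PP_{\Lambda,b,h}$ and the second in the reference model, both conditioned on $\sigma_y=+1$. Each starts from $X=\{y\}$. At each step it takes the first untested pair $\{x,z\}$ with $x\in X$ and $z\notin X$, in a fixed order. It tests the event $\{\sigma_z=+1,\ \xi_{xz}\le t\}$ and adds $z$ to $X$ if this event occurs. It stops when no such pair is left.

The second exploration uses $t=\theta K_{xz}$, so it ends with $X=\cC^0_y$. For the first we choose $t=t_{xz}\in[0,\theta K_{xz}]$, as a function of the earlier outcomes, so that the two tests have the same conditional probability of success.

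To see that this is possible, suppose the earlier outcomes agree. Put $t_{xw}=0$ for untested pairs. The conditional laws of the spins off $X$ are $\mu^K_{\Lambda\setminus X,b'-h}$ and $\mu^{\theta K}_{\Lambda\setminus X,b''}$, where
\[
b'_w=b_w+\sum_{x\in X}(K_{xw}-t_{xw}),\qquad
b''_w=\theta b_w+\sum_{x\in X:\ \{x,w\}\text{ untested}}\theta K_{xw}.
\]
Let $\{x,z\}$ be the next pair and let $0\le r\le\theta K_{xz}$. Then
\[
b'-r\one_z\ge b+\eps K_X\qquad\text{and}\qquad\theta(b'-r\one_z)\ge b''-r\one_z .
\]
By the first inequality and Lemma \ref{lem:closure}(a), the system $(\Lambda\setminus X,b'-r\one_z,h)$ is admissible. It has at most $n-1$ sites. So $(\mathrm H_{n-1})$, the second inequality and FKG give
\[
\mu^K_{\Lambda\setminus X,\,b'-r\one_z-h}(\sigma_z=+1)\ \ge\ \mu^{\theta K}_{\Lambda\setminus X,\,b''-r\one_z}(\sigma_z=+1).
\]
By \eqref{eq:test}, the first test with $t=\theta K_{xz}$ is at least as likely to succeed as the second. Its success probability is continuous in $t$ and vanishes at $t=0$, so a suitable $t_{xz}$ exists.

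The final set $X$ therefore has the same law in the two explorations. In the first, $X$ is connected by strong pairs, so $y\notin\cP$ implies that $X$ has no marked site. The variables $\xi_x$ have not been examined, and all spins in $X$ are $+1$. The probability in the statement is thus at most $\EE[e^{-2\theta b(X)}]$, which equals $R_{\Lambda,b}(y)$ by \eqref{eq:odds}.
\end{proof}

\subsection{An identity in place of the entropy estimate}

For $C\subset\Lambda$, define
\begin{equation}\label{eq:Q}
Q(C)=e^{2\eps b(C)-2h(C)}\ \EE_{\Lambda\setminus C,b,h}\big[e^{2\eps K_C(\cP)}\big].
\end{equation}
Here $\cP$ is the anchored set of the system on $\Lambda\setminus C$, which has no interaction with $C$. For $C=\Lambda$ the expectation is $1$.

\begin{lemma}\label{lem:identity}
For all $b,h\ge0$ and $y\in\Lambda$,
\[
\PP_{\Lambda,b,h}(\sigma_y=+1,\ y\notin\cP)=\sum_{y\in C\subset\Lambda}\PP_{\Lambda,b,h}(\sigma_y=-1,\ \cC_y=C)\,Q(C).
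\]
\end{lemma}

\begin{proof}
Let $E_C$ be the event that $\sigma_y=+1$, that $y\notin\cP$, and that $C$ is the cluster of $y$ in the graph of open pairs within $\Lambda\setminus\cP$. These events partition the event on the left. Let $\cP_C$ be the anchored set computed from the sites and pairs of $\Lambda\setminus C$ alone. We claim that $E_C$ occurs exactly when the following three conditions hold.
\begin{enumerate}[(i)]
\item All spins in $C$ are $+1$, no site of $C$ is marked, and the open pairs within $C$ connect it.
\item No pair between $C$ and $\cP_C$ is strong.
\item No pair between $C$ and $\Lambda\setminus(C\cup\cP_C)$ is open.
\end{enumerate}
Indeed, under either description no strong path from a marked site meets $C$. Hence $\cP=\cP_C$, and each description then implies the other.

Fix the spins and the variables $\xi$ within $\Lambda\setminus C$, and integrate over the remaining ones. A pair in (iii) contributes $e^{-2K_{xz}}$, as in \eqref{eq:cluster}. A pair in (ii) joins two plus spins, so it contributes $e^{-2\theta K_{xz}}=e^{-2K_{xz}}e^{2\eps K_{xz}}$. With $f=b-h$, we obtain
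\[
\PP_{\Lambda,b,h}(E_C)=\pi(C)\,e^{f(C)-2\theta b(C)}\,e^{-2K_C(\Lambda\setminus C)}\,\frac{Z^K_{\Lambda\setminus C}(f)}{Z^K_\Lambda(f)}\ \EE_{\Lambda\setminus C,b,h}\big[e^{2\eps K_C(\cP)}\big].
\]
Compare this with \eqref{eq:cluster} for the minus sign, and note that $2f(C)-2\theta b(C)=2\eps b(C)-2h(C)$.
\end{proof}

\subsection{The energy estimate}

\begin{lemma}\label{lem:energy}
Assume $(\mathrm H_{n-1})$. If $(\Lambda,b,h)$ is admissible and $|\Lambda|\le n$, then $Q(C)\ge1$ for every nonempty $C\subset\Lambda$.
\end{lemma}

\begin{proof}
Put $\Lambda'=\Lambda\setminus C$ and take $h'$ from Lemma \ref{lem:closure}(b). The system $(\Lambda',b,h')$ is admissible and has at most $n-1$ sites, so both $(\mathrm H_{n-1})$ and Lemma \ref{lem:explore} apply to it. For $z\in\Lambda'$ they give
\begin{align*}
\PP_{\Lambda',b,h'}(z\in\cP)&=\PP_{\Lambda',b,h'}(\sigma_z=+1)\;\PP_{\Lambda',b,h'}(z\in\cP\mid\sigma_z=+1)\\
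&\ge\mu^{\theta K}_{\Lambda',\theta b}(\sigma_z=+1)\,\big(1-R_{\Lambda',b}(z)\big)=\langle\sigma_z\rangle^{\theta K}_{\Lambda',\theta b}.
\end{align*}
The density of $\PP_{\Lambda',b,h}$ with respect to $\PP_{\Lambda',b,h'}$ is at least $e^{-2(h-h')(\Lambda')}$. Using this and then Jensen's inequality in \eqref{eq:Q}, we find
\[
\tfrac12\log Q(C)\ge\eps b(C)-h(C)-(h-h')(\Lambda')+\eps\sum_{z\in\Lambda'}K_C(z)\langle\sigma_z\rangle^{\theta K}_{\Lambda',\theta b}.
\]
The right side is nonnegative by the choice of $h'$.
\end{proof}

\subsection{The induction proving the comparison inequality}

\begin{theorem}\label{thm:finite}
If $(\Lambda,b,h)$ is admissible, then $\langle\sigma_y\rangle^K_{\Lambda,b-h}\ge\langle\sigma_y\rangle^{\theta K}_{\Lambda,\theta b}$ for every $y\in\Lambda$.
\end{theorem}

\begin{proof}
Assume $(\mathrm H_{n-1})$ and let $|\Lambda|\le n$. By Lemmas \ref{lem:identity} and \ref{lem:energy}, and then Lemma \ref{lem:explore},
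\[
\mu^K_{\Lambda,b-h}(\sigma_y=-1)\le\PP_{\Lambda,b,h}(\sigma_y=+1,\ y\notin\cP)\le R_{\Lambda,b}(y)\,\mu^K_{\Lambda,b-h}(\sigma_y=+1).
\]
So the odds of a minus spin at $y$ are at most those in the reference measure. This is $(\mathrm H_n)$.
\end{proof}

\section{Stability of phase transition at every subcritical temperature}\label{sec:stability}

We return to the infinite system. The first statement needs no uniformity in the site.

\begin{theorem}\label{thm:infinite}
Let $0<\beta_0<\beta$, and let $h:V\to\mathbb R$ satisfy
\[
\sum_{x\in A}|h_x|\le\Big(1-\frac{\beta_0}\beta\Big)^2F_{\beta_0}(A)\qquad\text{for all }A\Subset V.
\]
Then, for every $y\in V$,
\[
\langle\sigma_y\rangle^+_{\beta,h}\ge\langle\sigma_y\rangle^+_{\beta_0,0}\qquad\text{and}\qquad\langle\sigma_y\rangle^-_{\beta,h}\le-\langle\sigma_y\rangle^+_{\beta_0,0}.
\]
\end{theorem}

\begin{proof}
Take $K=\beta J$, $\theta=\beta_0/\beta$, $\Lambda\Subset V$ and $b=\beta J_{V\setminus\Lambda}$. By Lemma \ref{lem:G}(b) and \eqref{eq:Fbeta},
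\[
\Phi_{\Lambda,b}(A)\ge\frac{\eps^2}{2\theta}\,G^{\theta K}_{\Lambda,\theta b}(A)\ge\beta\eps^2F_{\beta_0}(A).
\]
So $(\Lambda,b,\beta|h|)$ is admissible. Theorem \ref{thm:finite} and the limit $\Lambda\uparrow V$ give $\langle\sigma_y\rangle^+_{\beta,-|h|}\ge\langle\sigma_y\rangle^+_{\beta_0,0}$. The first inequality follows by FKG. The second follows from the first, applied to $-h$, by spin-flip symmetry.
\end{proof}

\begin{theorem}\label{thm:main}
Let $J$ be a ferromagnetic pair interaction on $V$ with $\sum_yJ_{xy}<\infty$ for each $x$, and let $\eta(\beta)$ be given by \eqref{eq:eta}.
\begin{enumerate}[(a)]
\item We have $\eta(\beta)>0$ for every $\beta>\beta_c$. If $\beta_c<\infty$, then $\eta(\beta)\to1$ as $\beta\to\infty$.
\item If $h:V\to\mathbb R$ satisfies \eqref{eq:iso} with $0\le\eta<\eta(\beta)$, then
\[
\sup_{y}\,\langle\sigma_y\rangle^-_{\beta,h}<0<\inf_y\,\langle\sigma_y\rangle^+_{\beta,h}.
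\]
In particular, there is a phase transition at $\beta$ for every field that agrees with $h$ off a finite set.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $m$ is nondecreasing and is positive above $\beta_c$. Any $\beta_0\in(\beta_c,\beta)$ therefore shows that $\eta(\beta)>0$.

For the limit, recall that $\langle\sigma_x\rangle^+_{\beta,0}$ is the percolation probability at $x$ in the wired random-cluster model. This model lies stochastically between the Bernoulli percolations with edge probabilities $1-e^{-\beta J_{xy}}$ and $1-e^{-2\beta J_{xy}}$; see \cite{ACCN}. The model at $2k\beta$ thus dominates the union of $k$ independent copies of the larger percolation. Hence $1-m(2k\beta)\le(1-m(\beta))^k$. So $m(\beta)\to1$ when $\beta_c<\infty$, and the choice $\beta_0=\sqrt\beta$ gives $\eta(\beta)\to1$.

For (b), choose $\beta_0$ for which the expression in \eqref{eq:eta} exceeds $\eta$. Then $m(\beta_0)>0$. For $A\subset B\Subset V$ we have $|h|(A)\le|h|(B)\le\eta F(B)$. Taking the infimum over $B$ and using Lemma \ref{lem:LP}, we obtain the hypothesis of Theorem \ref{thm:infinite}.
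\end{proof}

\begin{remark}
The limit $1$ cannot be improved. On the regular tree of degree $k\ge3$ with unit couplings, a constant field $h>0$ satisfies \eqref{eq:iso} with $\eta=h/(k-2)$. For $h>k-2$ the Gibbs measure is unique at every temperature \cite[Chapter 12]{Georgii}.
\end{remark}

\subsection{Necessity of the isoperimetric condition}

\begin{lemma}\label{lem:converse}
If $h\ge0$, then $\sum_{x\in A}h_xv_x(h)\le F_\beta(A)\le F(A)$ for all $A\Subset V$ and $\beta>0$.
\end{lemma}

\begin{proof}
Take $\Lambda\supset A$, couplings $\beta J$ and $b=\beta J_{V\setminus\Lambda}$. By Lemma \ref{lem:Gamma},
\[
\sum_{x\in A}\beta h_x\,\partial_{u_x}\Gamma_\Lambda(b,\beta h)\le\Gamma_\Lambda(b,\beta h\one_A)\le G_{\Lambda,b}(A).
\]
Divide by $2\beta$ and let $\Lambda\uparrow V$. The last inequality of the statement is in Lemma \ref{lem:LP}.
\end{proof}

Together with Theorem \ref{thm:main}, this gives a characterization that does not depend on the temperature.

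\begin{corollary}\label{cor:iff}
Let $\beta>\beta_c$ and $h\ge0$. There is $t>0$ with $\inf_xv_x(th)>0$ if and only if $h$ satisfies \eqref{eq:iso} with some finite $\eta$.
\end{corollary}

\begin{corollary}\label{cor:nonamenable}
Suppose that $J$ is invariant under a group acting transitively on $V$. Let $\iota=\inf F(A)/|A|$, the infimum being over nonempty finite sets, and let $\beta>\beta_c$. There is a phase transition at $\beta$ in some nonzero constant field if and only if $\iota>0$. In that case there is one for every field with $\sup_x|h_x|<\iota\,\eta(\beta)$.
\end{corollary}

\begin{proof}
The last assertion is Theorem \ref{thm:main}. For a constant field $h>0$, the number $v_x(h)$ does not depend on $x$, and Lemma \ref{lem:converse} gives $h\,v_x(h)\le\iota$.
\end{proof}

\subsection{Chains with arbitrary interactions}

Let $V=\Z$ and $J_{xy}=J(|x-y|)$, where $J\ge0$ is summable and not identically zero. We assume no monotonicity or regularity of $J$. An interval $A$ of $N$ sites has $F(A)=2W(N)$, where
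\[
W(N)=\sum_{r\ge1}\min(r,N)\,J(r).
\]
By a \emph{symmetric decreasing field} we mean an even function $h\ge0$ that is nonincreasing in $|x|$ and tends to zero. For irregular $J$, intervals need not minimize $F$ among sets of a given size. For such fields it is nevertheless enough to test \eqref{eq:iso} on intervals, at the cost of a constant.

\begin{lemma}\label{lem:intervals}
Let $h$ be a symmetric decreasing field with $\sum_{x=0}^{N-1}h_x\le\rho\,W(N)$ for all $N\ge1$. Then \eqref{eq:iso} holds with $\eta=3\rho/2$.
\end{lemma}

\begin{proof}
Fix $A\Subset\Z$ and let $n_r=|\{x\in A:x+r\notin A\}|$. Then $F(A)=2\sum_rJ(r)n_r$, and $A$ meets at most $n_r$ residue classes modulo $r$. For integers $\ell\ge0$, put $a(\ell)=|A\cap(-\ell,\ell)|$. It follows that $a(\ell)\le n_r(1+2\ell/r)$ for all $\ell$ and $r$.

The least concave majorant $\tilde a$ of $a$ obeys the same affine bounds, so $\tilde a(r)\le3n_r$. It vanishes at $0$ and is eventually constant. Hence $\tilde a(\ell)=\sum_{N\ge1}c_N\min(\ell,N)$ for some $c_N\ge0$. With $\lambda_\ell=h_{\ell-1}-h_\ell\ge0$, we get
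\[
h(A)=\sum_{\ell\ge1}\lambda_\ell\,a(\ell)\le\sum_Nc_N\sum_{x=0}^{N-1}h_x\le\rho\sum_Nc_NW(N)=\rho\sum_rJ(r)\tilde a(r)\le\tfrac32\rho\,F(A).\qedhere
\]
\end{proof}

A summable field never affects the existence of a phase transition \cite{Georgii}, so we leave that case aside.

\begin{theorem}\label{thm:chain}
Let $h$ be a nonsummable symmetric decreasing field, and let
\[
\rho=\limsup_{N\to\infty}\frac1{W(N)}\sum_{x=0}^{N-1}h_x\in[0,\infty].
\]
If $\rho<\frac23\eta(\beta)$, there is a phase transition at $\beta$. If $\rho>2$, the Gibbs measure is unique at every temperature.
\end{theorem}

\begin{proof}
Suppose that $\rho<\rho'<\frac23\eta(\beta)$. For small $t>0$, the field $\min(h,t)$ satisfies the hypothesis of Lemma \ref{lem:intervals} with $\rho'$. It agrees with $h$ off a finite set, so Theorem \ref{thm:main} applies.

For uniqueness, fix $\beta$. For $k\ge0$, put $h^k=h\one_{[k,\infty)}$ and $a_k=v_k(h^k)$. By translation invariance, $a_k=v_0(h_{\cdot+k}\one_{[0,\infty)})$. This field decreases with $k$, so $a_k$ increases to a limit $a$. We claim that
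\begin{equation}\label{eq:sup}
v_z(h^N)\le a\qquad\text{for all }z\in\Z\text{ and }N\ge0 .
\end{equation}
Let $n=\max(N-z,0)$ and $k\ge\max(z,0)$. Then $h^N_{\cdot+z}\ge h_{\cdot+k}\one_{[n,\infty)}$, and therefore
\[
v_z(h^N)\le v_0(h_{\cdot+k}\one_{[n,\infty)})\le a_k+\beta nh_k .
\]
The last step holds because spin covariances are at most $1$. Letting $k\to\infty$ proves \eqref{eq:sup}.

Now take $A=\{0,\dots,N-1\}\subset\Lambda\Subset\Z$, couplings $\beta J$ and $b=\beta J_{\Z\setminus\Lambda}$. By Lemma \ref{lem:Gamma},
\[
\Gamma_\Lambda(b,\beta h^0)\le2b(A)+\Gamma_{\Lambda\setminus A}(b,\beta h^N+\beta J_A)\le2b(A)+\Gamma_\Lambda(b,\beta h^N+\beta J_A\one_{\Lambda\setminus A}).
\]
The first inequality raises the second argument to infinity on $A$. The second restores the couplings between $A$ and $\Lambda\setminus A$, using $\Gamma_A(b,0)=0$. Subtract $\Gamma_\Lambda(b,\beta h^N)$ from both ends. On the left, add the field one site at a time from $N-1$ down to $0$. Concavity then gives
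\[
\sum_{k=0}^{N-1}\beta h_k\,\partial_{u_k}\Gamma_\Lambda(b,\beta h^k)\le2b(A)+\sum_{z\in\Lambda\setminus A}\beta J_A(z)\,\partial_{u_z}\Gamma_\Lambda(b,\beta h^N).
\]
As $\Lambda\uparrow\Z$ we have $b(A)\to0$. Dominated convergence and \eqref{eq:sup} yield
\[
\sum_{k=0}^{N-1}h_ka_k\le\sum_{z\notin A}J_A(z)\,v_z(h^N)\le2aW(N).
\]
Since $a_k\to a$ and $h$ is not summable, $a>0$ implies $\rho\le2$. So if $\rho>2$, then $v_z(h)\le v_z(h^0)\le a=0$ for all $z$.
\end{proof}

Fix any $\beta>\beta_c$ and consider the fields $th$ with $t>0$. By Theorem \ref{thm:chain}, there is a phase transition for all $t$ if $\rho=0$, and for no $t$ if $\rho=\infty$. Otherwise, since $v_x(th)$ is nonincreasing in $t$, there is a critical amplitude, and it lies between $2\eta(\beta)/(3\rho)$ and $2/\rho$.

\begin{remark}
By \cite[Theorem 1]{WLCY}, $\beta_c<\infty$ if and only if $\liminf W(N)/\log N>0$. So every chain that orders keeps its phase transition, at each $\beta>\beta_c$, in the field $h_*/(1+|x|)$ with $h_*$ small enough.
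\end{remark}

\subsection{Interactions and fields with polynomial decay}

In any dimension, the tail of the interaction is itself a field satisfying \eqref{eq:iso}.

\begin{lemma}\label{lem:tail}
Let $V=\Z^d$ and $J_{xy}=J(x-y)$. The field $T_x=\sum_{z\in\Z^d:\,|z|>2|x|}J(z)$ satisfies \eqref{eq:iso} with $\eta=1$.
\end{lemma}

\begin{proof}
Fix $z\ne0$. The points $x\in A$ with $2|x|<|z|$ lie on distinct lines $x+\Z z$. Each of these lines contains a point $w\in A$ with $w+z\notin A$. Multiply by $J(z)$ and sum over $z$.
\end{proof}

\begin{corollary}\label{cor:dyson}
Consider the chain with $J(r)=r^{-\alpha}$, $1<\alpha\le2$, in the field $h_x=h_*\max(1,|x|)^{-\delta}$, where $h_*,\delta>0$. Let $\beta>\beta_c$.
\begin{enumerate}[(a)]
\item If $\delta>\alpha-1$, or if $\delta=\alpha-1$ and $(\alpha-1)h_*<2^{2-\alpha}\eta(\beta)$, there is a phase transition.
\item If $\delta<\alpha-1$, or if $\delta=\alpha-1$ and $(\alpha-1)h_*>2$, the Gibbs measure is unique.
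\end{enumerate}
\end{corollary}

\begin{proof}
Here $T_x\sim\frac{2^{2-\alpha}}{\alpha-1}|x|^{1-\alpha}$, so (a) follows from Lemma \ref{lem:tail} and Theorem \ref{thm:main}. Next, $W(N)\sim\frac{N^{2-\alpha}}{(\alpha-1)(2-\alpha)}$ for $\alpha<2$, and $W(N)\sim\log N$ for $\alpha=2$. Thus $\rho=\infty$ when $\delta<\alpha-1$, and $\rho=(\alpha-1)h_*$ when $\delta=\alpha-1$. Theorem \ref{thm:chain} gives (b).
\end{proof}

Taking $\alpha$ close to $1$ and $\beta$ large in (a) shows that the constant $2$ in Theorem \ref{thm:chain} is the best one valid for all chains.

\begin{remark}
Let $d\ge2$ and $J(z)=|z|^{-\alpha}$ with $\alpha>d$. Then $T_x\ge c(1+|x|)^{d-\alpha}$. The lattice isoperimetric inequality also gives $\sum_{x\in A}(1+|x|)^{-1}\le C|A|^{1-1/d}\le C'F(A)$. So at every $\beta>\beta_c$ there is a phase transition in the field $h_*(1+|x|)^{-\delta}$ if $\delta>\min(\alpha-d,1)$, and also in the case of equality if $h_*$ is small. This is the region obtained at low temperature in \cite{ABEH}.
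\end{remark}

\section{Concluding Remarks}

Theorem \ref{thm:main} and Corollary \ref{cor:iff} identify, up to amplitude, the nonnegative fields under which the two phases of a ferromagnet stay uniformly distinct. The answer is the same at all subcritical temperatures. We have not determined the best amplitude at a given temperature. The function $\eta(\beta)$ has the optimal limit as $\beta\to\infty$, but we do not expect it to be sharp near $\beta_c$. One factor $1-\beta_0/\beta$ in \eqref{eq:eta} comes from Lemma \ref{lem:identity}, and the other from keeping the unexplored system admissible. The second may be an artifact of the proof.

The comparison needs an ordered reference model at some $\beta_0<\beta$. It therefore says nothing at $\beta=\beta_c$, even for models such as the inverse-square chain, where $m(\beta_c)>0$ \cite{ACCN}. It also depends on the field only through $|h|$, so it does not capture the cancellations present in random or oscillating fields.

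\end{document}
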